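# Random continuous functions on Cantor space are open maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Culver and Porter proved that the nonempty zero sets of Martin-Löf random continuous functions on $2^\omega$ are exactly the random closed sets. They also stated that the range of such a function has measure strictly between 0 and 1. We prove that every random continuous function is an open map, and that the possible ranges are exactly the nonempty clopen sets. In particular, surjective random functions exist, so the stated upper bound is false. We characterize the range jointly with any finite family of level sets over computable points. We show that every nonempty level set is random up to a logarithmic deficiency, and we compute the Hausdorff dimension of the preimage of every set. It follows that a composition of two or more random functions is never random. Finally, the standard model lies exactly at the critical point for openness.

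## 1. Introduction

### Definitions

A *labelling* $\ell$ assigns $0$, $1$ or a blank to each nonempty binary string. Let $f(\tau)$ be the word obtained by reading the labels along $\tau$ and deleting the blanks. Put $F(x)=\bigcup_n f(x{\restriction}n)$.

Fix a computable $p\in(1/4,1/2)$. Under the measure $\mathbb P$ the labels are independent. Each is $0$ with probability $p$, is $1$ with probability $p$, and is blank with probability $r=1-2p$. We call $\ell$ and $F$ *$p$-random* if $\ell$ is Martin-Löf random for $\mathbb P$. The *random continuous functions* of [2, 6] are the case $p=1/3$, and we call these simply *random*.

A nonempty closed set $Q\subseteq2^\omega$ has a *code* in $3^\omega$. List the strings $\tau$ whose cylinder $[\tau]$ meets $Q$ in length-lexicographic order. For each, record whether $Q$ meets only $[\tau0]$, only $[\tau1]$, or both. The set $Q$ is a *random closed set* if its code is Martin-Löf random for the uniform measure [1]. Finitely many objects are *mutually random* if their tuple is random for the product measure.

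We write $\lambda$ for Lebesgue measure and $K$ for prefix-free complexity. Hausdorff dimension, written $\dim$, refers to the metric in which $[\tau]$ has diameter $2^{-|\tau|}$. Logarithms are binary.

### Previous results

Random closed sets are perfect and null, and have box dimension $\log(4/3)$ [1]. Diamondstone and Kjos-Hanssen [7] described them in terms of Galton–Watson trees.

Barmpalias, Brodhead, Cenzer, Remmel and Weber [2] proved that a random function is total, that its range is perfect, and that its zero set is empty or a random closed set. They also showed that a fixed point of $2^\omega$ lies in the range with probability $3/4$. Cenzer and Porter [5] introduced the parameter $p$ and showed that this probability is $(1-2p)/(1-p)^2$ in general.

The strongest earlier statements that I know on level sets and ranges are those of Culver and Porter [6]:

* Every random closed set is the zero set of a random function (Theorem 4.4).
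* For each random $F$ there is some random $G$ such that $G\circ F$ is not random (Corollary 4.5).
* For random $F$, the range has positive measure, $F$ is not injective, and $\lambda\circ F^{-1}$ is atomless (Theorem 6.3, Corollaries 6.4 and 6.6).
* No random $F$ is surjective, and hence $\lambda(\operatorname{ran}F)<1$ (Theorem 6.7, Corollary 6.12).

The last statement is incorrect. Its proof computes the probability that the range meets all cylinders of length $n$ by multiplying conditional splitting probabilities at different strings, but these events are not independent. Lemma 6(b) below shows that surjectivity has positive probability.

### New results

**Theorem A (ranges).** *Let $1/4<p\le1/3$.*

1. *Every $p$-random $F$ is an open map. Moreover, there is a homeomorphism $2^\omega\to\operatorname{ran}F\times2^\omega$ whose first coordinate is $F$.*
2. *The ranges of $p$-random functions are exactly the nonempty clopen sets, and each occurs with positive probability. Thus the values of $\lambda(\operatorname{ran}F)$ are exactly the dyadic rationals in $(0,1]$.*
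3. *For $p$-random $F$, the measure $\lambda\circ F^{-1}$ has a density in $L^2(\lambda)$ that is positive almost everywhere on $\operatorname{ran}F$.*

**Theorem B (level sets).** *Let $p=1/3$.*

1. *Let $y_1,\dots,y_k$ be distinct computable points, let $Q_1,\dots,Q_k$ be nonempty closed sets, and let $R\subseteq2^\omega$. There is a random $F$ with*
$$\operatorname{ran}F=R\quad\text{and}\quad F^{-1}(y_i)=Q_i\quad(1\le i\le k)$$
*if and only if $R$ is a clopen set containing every $y_i$, and the $Q_i$ are pairwise disjoint and mutually random.*
2. *Let $F$ be random, and let $\chi_y$ be the code of $F^{-1}(y)$. There is a constant $C_F$ such that, for every $y\in\operatorname{ran}F$ and every $m\ge1$,*
$$K(\chi_y{\restriction}m)\ge m\log3-21\log m-C_F.$$
*The logarithmic order is optimal: for $y=F(0^\omega)$ we have $K(\chi_y{\restriction}m)\le m\log3-\frac12\log m$ for infinitely many $m$.*

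The zero-set theorem of [2, 6] is the case $k=1$, $y_1=0^\omega$ of part 1, with the range left unspecified.

**Theorem C (dimension and composition).** *Let $1/4<p\le1/3$, and put $\Phi(d)=\log(2r+2p\,2^d)$.*

1. *If $F$ is $p$-random, then $\dim F^{-1}(A)=\Phi(\dim A)$ for every nonempty $A\subseteq\operatorname{ran}F$.*
2. *Let $F_1,\dots,F_k$ be any $p$-random functions, with no independence assumed. Every nonempty level set of $F_k\circ\dots\circ F_1$ has dimension $\log\bigl(2-(2p)^k\bigr)$. Hence for $k\ge2$ the composition is never $p$-random.*

**Theorem D (the value $1/3$ is critical).** *Let $D(F)\le\infty$ be the least $n$ such that $\operatorname{ran}F$ is a union of cylinders of length $n$.*

1. *If $p=1/3$, there are $c,C>0$ with $c/n\le\mathbb P(D>n)\le C/n$ for all $n\ge1$.*
2. *If $1/3<p<1/2$, then no $p$-random $F$ is open. More precisely,*
$$\dim\bigcup_\tau\partial\bigl(F[\tau]\bigr)=\log\frac{4p^2}{1-3p+4p^2}>0.$$

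### Sources of the methods

The branching structure in Section 2 is an instance of Kimmel's model of parasites in dividing cells; see Bansaye [3]. Lemma 1 is motivated by the theorem of Gantert and Müller that critical branching Markov chains are transient [9]. We prove it directly, because siblings are dependent in our process and we need a rate. Proposition 3 is a uniform analogue of Kučera's theorem on $\Pi^0_1$ classes of positive measure (see [8]). Lemma 5 uses the concentration method familiar from fractal percolation [12, 13]. Theorem C(1) is an analogue of Kaufman's uniform dimension theorem for Brownian preimages [11].

## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line. Write $\ell_\tau(\upsilon)=\ell(\tau\upsilon)$, and let $F_\tau$ be the function coded by $\ell_\tau$. Then
$$F(\tau x)=f(\tau)F_\tau(x).\tag{1}$$

### Facts about randomness

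We use van Lambalgen's theorem and the following standard facts [8].

**(R1)** A random point lies in no null $\Pi^0_1$ class, and every nonnegative integrable lower semicomputable function is finite at it. Let $(U_n)$ be uniformly $\Sigma^0_1$. If the measures of the $U_n$ tend to $0$ at a computable rate, a random point avoids some $U_n$. If the measures are summable (a *Solovay test*), it lies in only finitely many $U_n$.

**(R2)** Let $B$ be a finite maximal antichain of strings. Then $\ell$ is $p$-random if and only if the $\ell_\tau$, $\tau\in B$, are mutually $p$-random.

We also use the image theorem for layerwise computable maps [4], in the following special case.

**(R3)** Let $\mu$ be a computable measure on a Cantor space. Let $T$ be a map into $2^\omega$ whose bits are the indicators of uniformly $\Pi^0_1$ classes with uniformly computable measures. Then the random points of $\mu\circ T^{-1}$ are exactly the images of the $\mu$-random points.

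Such a map is layerwise computable because each of these classes can be effectively approximated in measure by clopen supersets.

### The branching process

Let $S_\sigma$ be the set of minimal strings $\tau$ with $f(\tau)=\sigma$, and put $Z_\sigma=|S_\sigma|$.

Call $\ell$ *$n$-finite* if, for some $j$, all strings $\tau$ of length $j$ have $|f(\tau)|\ge n$. This is a $\Sigma^0_1$ condition. It has probability one, since $2r<1$ implies that almost surely there is no infinite path of blanks. So a $p$-random labelling is $n$-finite for all $n$, that is, *total*.

From an $n$-finite labelling we can compute the finite sets $S_\sigma$ for $|\sigma|\le n$. When an event in a test is described using these sets, we understand it to include $n$-finiteness.

For total $\ell$ we have $F^{-1}[\sigma]=\bigcup_{\tau\in S_\sigma}[\tau]$. Hence $[\sigma]$ meets $\operatorname{ran}F$ exactly when $Z_\sigma>0$. Call $\sigma$ *thin* if $Z_\sigma=1$. For a bit $i$, call $\sigma i$ a *hole* if $Z_\sigma>0=Z_{\sigma i}$. Then $D(F)$ is the supremum of the lengths of the holes, or $0$ if there are none.

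Let $\mathcal F_n$ be the $\sigma$-algebra generated by the $S_\sigma$ with $|\sigma|\le n$. Given $\mathcal F_n$, the labellings $\ell_\tau$ for $\tau\in\bigcup_{|\sigma|=n}S_\sigma$ are independent with law $\mathbb P$. So along each fixed branch, $Z_\sigma$ is a Galton–Watson process. Let $g(s)=\mathbb E s^{Z_0}$ be its offspring generating function; here $Z_0$ and $Z_1$ refer to the strings $0$ and $1$.

Conditioning on the two labels at the first level gives $g=u^2$, where $u=ps+p+ru^2$. Since $u\le1<1/(2r)$ on $[0,1]$,
$$u(s)=\frac{1-\sqrt{1-4rp(1+s)}}{2r}.$$
As $1-8rp=(1-2r)^2>0$, the radius of convergence of $g$ exceeds $1$. Thus $Z_0$ has a finite exponential moment. Direct substitution gives
$$g(q)=q\quad\text{for}\quad q=\Bigl(\frac p{1-p}\Bigr)^2,\qquad \gamma:=g'(q)=\frac{2p^2}{1-3p+4p^2}.$$
Put $\kappa=2\gamma$. Then $\kappa<1$, $\kappa=1$ or $\kappa>1$ according as $p<1/3$, $p=1/3$ or $p>1/3$.

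The function $g$ is strictly convex, with $g(0)>0$ and $g'(0)>0$. Its iterates $g_n(z)$ therefore converge to $q$ geometrically for each $z\in[0,1)$. The chain rule and the mean value theorem give
$$c_z\gamma^n\le g_n'(z)\le C_z\gamma^n,\qquad 0\le q-g_n(0)\le q\gamma^n.\tag{2}$$

Under $\mathbb P_k$ we take $k$ independent labellings, and $S_\sigma$ is the disjoint union of the $k$ corresponding sets. For $0<s<1$ put $\psi_s(k)=ks^{k-1}$. Differentiating $\mathbb E_ks^{Z_\sigma}=g_n(s)^k$ gives
$$\mathbb E_k\psi_s(Z_\sigma)=g_n'(s)\,\psi_{g_n(s)}(k)\qquad(|\sigma|=n).\tag{3}$$

When $p=1/3$ we have $q=1/4$ and $g(s)=\frac72-s-\frac32\sqrt{5-4s}$. For $s=\frac14+\delta$ this gives
$$2g'(s)=1+\tfrac32\delta+O(\delta^2),\qquad g(s)/s=1-2\delta+O(\delta^2).\tag{4}$$

## 3. Openness

Throughout this section $p\le1/3$. At $p=1/3$ the expected number of thin strings is infinite, so the next lemma needs more than a first-moment estimate.

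**Lemma 1.** *The probability that there is a thin string of length at least $n$ is at most $C/n$. Hence a $p$-random labelling has only finitely many thin strings.*

*Proof.* The events are uniformly $\Sigma^0_1$, so the second claim follows from the first by (R1).

Let $M_n=\sum_{|\sigma|=n}\psi_q(Z_\sigma)$. Each thin string of length $n$ contributes $1$ to $M_n$, and (3) gives $\mathbb E(M_{n+1}\mid\mathcal F_n)=\kappa M_n$. If $p<1/3$, the probability is at most $\sum_{j\ge n}\kappa^j$, which suffices.

Now let $p=1/3$. Let $v_n(k)$ be the probability of the event under $\mathbb P_k$, with $v_n(0)=0$. The maximal inequality for the nonnegative martingale $M_n$ gives $v_0\le\psi_q$. The branching property gives $v_{n+1}=\mathcal Tv_n$, where
$$\mathcal Tv(k)=\mathbb E_k\bigl[v(Z_0)+v(Z_1)-v(Z_0)v(Z_1)\bigr].$$
The operator $\mathcal T$ is monotone on functions with values in $[0,1]$.

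Fix a small $\eta\in(0,1/10]$. For $0<t\le1$ put $w_t=t\,\psi_{1/4+\eta t}$. This function takes values in $[0,1]$, because $\psi_s\le1$ for $s\le1/2$. We claim that, if $\eta$ is small enough, then for all such $t$
$$\mathcal Tw_t\le w_{t'},\qquad\text{where } t'=t(1-\eta t/10).$$

Write $\delta=\eta t$, $s=\frac14+\delta$ and $s'=\frac14+\eta t'=s-\delta^2/10$. At $k=0$ both sides vanish.

For $k\ge2$, drop the product term in $\mathcal T$. By (4), $g(s)/s'=1-2\delta+O(\delta^2)<1$. So (3) and (4) give
$$\frac{\mathcal Tw_t(k)}{w_{t'}(k)}\le\frac{2g'(s)}{1-\delta/10}\Bigl(\frac{g(s)}{s'}\Bigr)^{k-1}\le\frac{2g'(s)}{1-\delta/10}\cdot\frac{g(s)}{s'}=1-\tfrac25\delta+O(\delta^2)\le1.$$

For $k=1$, keep the product term. We have $\mathbb P(Z_0=Z_1=1)=2/9$ and $t\ge10\delta$. Hence
$$\mathcal Tw_t(1)\le2tg'(s)-\tfrac29t^2\le t\bigl(1+2\delta-\tfrac{20}9\delta\bigr)\le t'.$$
This proves the claim.

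Put $t_0=1$ and $t_{n+1}=t_n(1-\eta t_n/10)$. Since $v_0\le\psi_q\le w_1$, induction gives $v_n\le w_{t_n}$. Also $1/t_{n+1}\ge1/t_n+\eta/10$. Therefore $v_n(1)\le t_n\le10/(\eta n)$. ∎

For $n\ge N$, let $G(N,n)$ be the set of strings $\sigma$ of length $n$ such that $Z_{\sigma\restriction i}\ge2$ for all $N\le i\le n$.

**Lemma 2.** *There is $\rho<1$ such that, for each $z\in(0,1)$ and all $n\ge N$,*
$$\mathbb E\sum_{\sigma\in G(N,n)}z^{Z_\sigma}\le C_z\,\rho^{\,n-N}.$$

*Proof.* Choose $s\in(q,1)$ with $\rho:=2g'(s)g(s)/s<1$. For $p<1/3$ this is possible by continuity, and for $p=1/3$ by (4).

Put $\Psi_n(z)=\mathbb E\sum_{\sigma\in G(N,n)}\psi_z(Z_\sigma)$. This dominates the quantity to be estimated. By (2) and (3),
$$\Psi_n(z)\le2^ng_n'(z)\le C_z,\qquad \Psi_{n+j}(z)\le2^jg_j'(z)\,\Psi_n(g_j(z)).$$
Since $g(s)<s$, we have $\psi_{g(s)}(k)\le(g(s)/s)\psi_s(k)$ for $k\ge2$. Thus $\Psi_{n+1}(s)\le\rho\Psi_n(s)$, and so $\Psi_n(s)\le C\rho^{n-N}$.

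For general $z$, fix $j$ with $g_j(z)\le s$. The second displayed inequality gives the result for $n\ge N+j$, and the first gives it for $N\le n<N+j$. ∎

**Proposition 3.** *Let $\ell$ be $p$-random, and let $\mathcal P$ be a $\Pi^0_1$ class of labellings of positive measure. For every sufficiently long $\sigma$ with $Z_\sigma>0$, there is $\tau\in S_\sigma$ with $\ell_\tau\in\mathcal P$.*

*Proof.* By Lemma 1, fix $N$ such that $\ell$ has no thin string of length at least $N$. Then, for this $\ell$, every $\sigma$ of length $n\ge N$ with $Z_\sigma>0$ lies in $G(N,n)$.

Let $U_n$ be the event that some $\sigma\in G(N,n)$ has $\ell_\tau\notin\mathcal P$ for all $\tau\in S_\sigma$. These events are uniformly $\Sigma^0_1$. Choose $z\in(0,1)$ with $z\ge1-\mathbb P(\mathcal P)$. Conditioning on $\mathcal F_n$ and applying Lemma 2 gives $\mathbb P(U_n)\le C_z\rho^{n-N}$. So $(U_n)_{n\ge N}$ is a Solovay test. ∎

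**Corollary 4.** *Every $p$-random $F$ is an open map.*

*Proof.* Apply Proposition 3 to $\mathcal P=\{\ell:\ell(0)=0,\ \ell(1)=1\}$. For every sufficiently long $\sigma$ with $Z_\sigma>0$, both $Z_{\sigma0}$ and $Z_{\sigma1}$ are positive. So there are only finitely many holes, and $\operatorname{ran}F$ is clopen. The same holds for every $F_\tau$, by (R2). By (1), every $F[\tau]$ is clopen. ∎

**Proof of Theorem D(1).** Suppose $D>2N$. Then either there is a thin string of length at least $N$, or some $\sigma\in G(N,n)$ with $n\ge2N$ has a child that is a hole. Given $\mathcal F_n$, such a $\sigma$ has such a child with probability at most $2g(0)^{Z_\sigma}$. Lemmas 1 and 2 give
$$\mathbb P(D>2N)\le C/N+C\rho^N,$$
which proves the upper bound.

For the lower bound, let $N_n$ be the number of thin strings of length $n$. By (2), $\mathbb EN_n=2^ng_n'(0)\ge c$. Given $\mathcal F_n$, the variable $M_{n+1}$ is a sum of independent terms $\psi_q(Z_{\sigma0})+\psi_q(Z_{\sigma1})\in[0,2]$. Its conditional variance is therefore at most $2M_n$. It follows that $\mathbb EN_n^2\le\mathbb EM_n^2\le1+2n$.

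By Cauchy–Schwarz, $\mathbb P(N_n>0)\ge c/n$. If $\sigma$ is thin of length $n$, then given $\mathcal F_n$ the string $\sigma1$ is a hole with probability $g(0)>0$. Hence $\mathbb P(D>n)\ge c/n$. ∎

## 4. Uniform estimates and dimension

Until further notice, $p$ is any computable number in $(1/4,1/2)$. Fix a rational $d\in[0,1]$, and put $\alpha=\Phi(d)\le1$. Define
$$a(\tau)=2^{-\alpha|\tau|+d|f(\tau)|},\qquad Y(\sigma)=\sum_{\tau\in S_\sigma}a(\tau).$$
Let $Y_\tau$ be the same function computed from $\ell_\tau$. For nonempty $\sigma'$,
$$\sum_{\upsilon\in S_{f(\tau)\sigma'},\ \upsilon\succeq\tau}a(\upsilon)=a(\tau)Y_\tau(\sigma').\tag{5}$$
In particular, $Y(\sigma i)=\sum_{\tau\in S_\sigma}a(\tau)Y_\tau(i)$. Given $\mathcal F_{|\sigma|}$, the $Y_\tau(i)$ in this sum are independent copies of $X=Y(0)$. The choice of $\alpha$ gives
$$\mathbb EX=\sum_{j\ge1}2^jr^{j-1}p\,2^{-\alpha j+d}=\frac{2p\,2^d}{2^\alpha-2r}=1.$$

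Put $\beta=2^{d-\alpha}$. Since $2^\alpha-2^d=r(2-2^d)$, we have $\beta\le1$, with strict inequality when $d<1$. Also $a(\tau)\le\beta^{|\tau|}$. In particular $0\le X\le Z_0$, so $X$ has a finite exponential moment.

**Lemma 5.** *Let $d<1$. There are $c,C>0$ such that, for all $k\ge1$ and $t\ge2k$,*
$$\mathbb P_k\Bigl(\sup_\sigma|Y(\sigma)-k|>t/4\Bigr)\le Ce^{-ct}.$$

*Proof.* Choose $M$ so large that $\mathbb Ee^{\theta(X-1)}\le e^{M\theta^2}$ whenever $|\theta|\le1/(2M)$. Put $\eta_n=\eta_0\beta^{n/4}$, with $\eta_0$ chosen so that $\sum_{n\ge0}\eta_n=1/4$.

Let $|\sigma|=n$. On the event $Y(\sigma)\le t$, the weights of the members of $S_\sigma$ satisfy $a(\tau)\le\beta^n$ and $\sum a(\tau)^2\le\beta^nt$. Apply the exponential Markov inequality with $\theta=\eta_n\beta^{-n}/(2M)$. On that event we obtain
$$\mathbb P_k\bigl(|Y(\sigma i)-Y(\sigma)|>\eta_nt\bigm|\mathcal F_n\bigr)\le2e^{-\theta\eta_nt+M\theta^2\beta^nt}=2e^{-2c\beta^{-n/2}t},$$
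where $2c=\eta_0^2/(4M)$.

At the empty string, $Y$ equals $k$. Suppose that none of the events
$$\{Y(\sigma)\le t,\ |Y(\sigma i)-Y(\sigma)|>\eta_{|\sigma|}t\}$$
occurs. Then induction on $|\sigma|$ gives $|Y(\sigma)-k|\le t\sum_{n<|\sigma|}\eta_n\le t/4$ for all $\sigma$. The union of these events has probability at most
$$\sum_n2^{n+2}e^{-2c\beta^{-n/2}t}\le e^{-ct}\sum_n2^{n+2}e^{-c\beta^{-n/2}}=Ce^{-ct}.\qquad∎$$

**Lemma 6.** *Let $d<1$.*

* (a) *For $p$-random $\ell$ there is $C_\ell$ such that $Y_\tau(\sigma)\le C_\ell(1+|\tau|)$ for all $\tau$ and $\sigma$.*
* (b) *The $\Pi^0_1$ class $\mathcal P_d=\{\ell: Y(\sigma)\ge1/2\text{ whenever }\ell\text{ is }|\sigma|\text{-finite}\}$ has positive measure. In particular, $F$ is surjective with positive probability.*
* (c) *If $p\le1/3$ and $\ell$ is $p$-random, then $\inf\{Y(\sigma):Z_\sigma>0\}>0$.*

*Proof.* (a) For integers $t\ge2$, the events $\{\sup_\sigma Y(\sigma)>t\}$ are uniformly $\Sigma^0_1$. By Lemma 5 with $k=1$, they have measure at most $Ce^{-ct}$. So $\sup_\sigma Y_\tau(\sigma)$ is finite for each $\tau$. For a large integer $b$, the events
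$$\{\exists\tau\in\{0,1\}^n:\ \sup\nolimits_\sigma Y_\tau(\sigma)>bn\}$$
form a Solovay test. These two facts give (a).

(b) Apply Lemma 5 with $k=2^m$ large and $t=2k$. With positive probability, $\sum_{|\tau|=m}Y_\tau(\sigma)\ge k/2$ for all $\sigma$. Independently, and with positive probability, the first $m$ levels are blank. When both events occur, $Y(\sigma)\ge2^{-\alpha m}k/2\ge1/2$ for every nonempty $\sigma$. At the empty string, $Y=1$. So $\mathcal P_d$ has positive measure. A total member of $\mathcal P_d$ has $Z_\sigma>0$ for all $\sigma$, and therefore codes a surjection.

(c) By Proposition 3, there is $n$ such that each $\sigma$ of length $n$ with $Z_\sigma>0$ has some $\tau\in S_\sigma$ with $\ell_\tau\in\mathcal P_d$. By (5), $Y\ge a(\tau)/2$ on all extensions of $\sigma$. There are only finitely many strings of length at most $n$, so (c) follows. ∎

Let $\mathcal H^d(A)$ be the infimum of $\sum_i2^{-d|\sigma_i|}$ over all countable covers of $A$ by cylinders $[\sigma_i]$. Then $\dim A=\inf\{d:\mathcal H^d(A)=0\}$, and $\mathcal H^0(A)=1$ for nonempty $A$.

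**Proof of Theorem C(1).** Now $p\le1/3$. Let $d\in[0,1)$ be rational. Constants may depend on $\ell$ and on the exponents, but not on $A$.

*Upper bound.* By Lemma 6(a), $\sum_{\tau\in S_\sigma}2^{-\alpha|\tau|}\le C2^{-d|\sigma|}$. Pulling back covers gives $\mathcal H^\alpha(F^{-1}A)\le C\mathcal H^d(A)$. Letting $d$ decrease to $\dim A$ gives $\dim F^{-1}A\le\Phi(\dim A)$. When $\dim A=1$ this is trivial, since $\Phi(1)=1$.

*Lower bound.* Fix $0<\alpha'<\alpha$. We prove that
$$\mathcal H^d(A)\le C\,\mathcal H^{\alpha'}(F^{-1}A)\qquad\text{for all }A\subseteq\operatorname{ran}F.\tag{6}$$

Let the cylinders $[\tau_i]$ cover $F^{-1}A$, and let $y\in A$. Finitely many of them cover $F^{-1}(y)$. By compactness, the same finitely many cover $F^{-1}[y{\restriction}n]$ for all large $n$. Take such an $n$ that also exceeds their lengths. Then each member of $S_{y\restriction n}$ extends some $\tau_i$ for which $f(\tau_i)$ is a proper prefix of $y{\restriction}n$. By (5) and Lemma 6(a),(c),
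$$c\le Y(y{\restriction}n)\le C\sum_{i:\,f(\tau_i)\prec y}(1+|\tau_i|)\,a(\tau_i).$$
So for a suitable constant $C'$, the weights $b_i=C'2^{-\alpha'|\tau_i|+d|f(\tau_i)|}$ satisfy
$$\sum_{i:\,f(\tau_i)\prec y}b_i\ge1\qquad\text{for every }y\in A.$$

We turn this weighted cover into ordinary covers. For $0<t<1$, the minimal strings $\sigma$ with $\sum_{i:f(\tau_i)\preceq\sigma}b_i>t$ give a cover of $A$. A given $\sigma$ is used for a set of $t$ of measure at most $\sum_{i:f(\tau_i)=\sigma}b_i$. Integrating over $t$ gives
$$\mathcal H^d(A)\le\sum_ib_i2^{-d|f(\tau_i)|}=C'\sum_i2^{-\alpha'|\tau_i|}.$$
This proves (6).

If $d=0$ or $d<\dim A$, the left side of (6) is positive. Letting $\alpha'$ increase to $\alpha$ gives $\dim F^{-1}A\ge\Phi(d)$. Continuity of $\Phi$ completes the proof. ∎

Applying part 1 to each $F_\tau$ and taking finite unions gives a local version. If $U$ is clopen and $A\cap F(U)\ne\varnothing$, then
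$$\dim(U\cap F^{-1}A)=\Phi\bigl(\dim(A\cap F(U))\bigr).\tag{7}$$

**Proof of Theorem C(2).** Let $G=F_k\circ\dots\circ F_1$. We show by induction on $k$ that $\dim(U\cap G^{-1}(y))=\Phi^k(0)$ whenever $U$ is clopen and $y\in G(U)$.

For $k=0$, $G$ is the identity and the claim is clear. Otherwise write $G=G'\circ F_1$. The set $F_1(U)$ is clopen by Corollary 4. By induction, $F_1(U)\cap G'^{-1}(y)$ has dimension $\Phi^{k-1}(0)$. Now apply (7) to $F_1$ with $A=G'^{-1}(y)$.

Since $2-2^{\Phi(d)}=2p(2-2^d)$, we have $\Phi^k(0)=\log(2-(2p)^k)$. For $k\ge2$ this differs from $\Phi(0)$, which is the dimension of every nonempty level set of a $p$-random function. ∎

## 5. Proof of Theorem A

**Part 1.** Openness is Corollary 4. By (7), every nonempty intersection of a level set with a clopen set has dimension $\Phi(0)>0$. So level sets have no isolated points. The product structure now follows by a standard splitting argument, which we include.

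Let $U$ be nonempty and clopen. For a cylinder $V$, put $W_V=F(U\cap V)\cap F(U\setminus V)$. These sets are clopen, and they cover $F(U)$ because level sets have no isolated points. Choose a finite subcover $W_{V_1},\dots,W_{V_m}$. We may prescribe $V_1$ arbitrarily.

For $x\in U$, take the least $j$ with $F(x)\in W_{V_j}$. Put $x$ in $U_0$ if $x\in V_j$, and in $U_1$ otherwise. This is a clopen partition of $U$ with $F(U_0)=F(U_1)=F(U)$. It separates any two points of $U$ that have the same image and are separated by $V_1$.

Iterate this splitting, starting from $2^\omega$ and prescribing the $n$th cylinder at stage $n$. Let $h(x)\in2^\omega$ record the successive pieces that contain $x$. The map $(F,h)$ is continuous and injective. Every piece has image $\operatorname{ran}F$, so by compactness $(F,h)$ maps onto $\operatorname{ran}F\times2^\omega$. It is therefore a homeomorphism.

**Part 2.** Ranges are nonempty and clopen by part 1. Conversely, write a nonempty clopen set as $R=[\sigma_1]\cup\dots\cup[\sigma_m]$, with all $\sigma_i$ of the same length $j$. Choose $n$ with $2^n\ge m$. Make the first $n$ levels blank, and label the next $j$ levels so that $f$ maps $\{0,1\}^{n+j}$ onto $\{\sigma_1,\dots,\sigma_m\}$.

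This finite pattern has positive probability. By Lemma 6(b), the independent event that all $F_\tau$ with $|\tau|=n+j$ are surjective also has positive probability. Together these events give $\operatorname{ran}F=R$. Finally, every set of positive measure contains a $p$-random labelling.

**Part 3.** Use the notation of Section 4 with $d=\alpha=1$. For total $\ell$ we have $Y(\sigma)=2^{|\sigma|}\lambda(F^{-1}[\sigma])$. So $Y(y{\restriction}n)$ is the density martingale of $\lambda\circ F^{-1}$. Its squared $L^2(\lambda)$ norm,
$$I_n=2^{-n}\sum_{|\sigma|=n}Y(\sigma)^2,$$
is nondecreasing in $n$.

Since $\sum_{j\ge1}2^jr^{j-1}p\,4^{1-j}=4p/(1+2p)$, the branching property gives
$$\mathbb EY(\sigma i)^2-\mathbb EY(\sigma)^2=\operatorname{Var}(X)\,\mathbb E\sum_{\tau\in S_\sigma}a(\tau)^2=\operatorname{Var}(X)\Bigl(\frac{4p}{1+2p}\Bigr)^{|\sigma|}.$$
The ratio is less than $1$, so the lower semicomputable function $I=\sup_nI_n$ is integrable. By (R1), $I$ is finite at every $p$-random labelling. Whenever $\ell$ is total and $I<\infty$, the measure $\lambda\circ F^{-1}$ has a density $\varphi$ with $\int\varphi^2\,d\lambda=I$.

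Choose an integer $b$ such that the $\Pi^0_1$ class $\mathcal P=\{I\le b\}$ has positive measure. For total members of $\mathcal P$, Cauchy–Schwarz gives $\lambda(\varphi>0)\ge1/b$.

Now let $\ell$ be $p$-random. By Proposition 3 and (1), the set $\{\varphi>0\}$ has relative measure at least $1/b$ in every sufficiently small cylinder that meets $\operatorname{ran}F$. By the Lebesgue density theorem, $\varphi>0$ almost everywhere on $\operatorname{ran}F$. ∎

## 6. Proof of Theorem B

In this section $p=1/3$. We first recall the percolation description of a level set, as in [6, 7].

Fix $y\in2^\omega$, and consider the tree $\{\tau:f(\tau)\prec y\}$. For total $\ell$, its set of paths is $F^{-1}(y)$. Each child of a node of this tree is retained independently with probability $2/3$, and the tree is infinite with probability $3/4$. So its path set meets $[\tau]$ with probability $\frac34(\frac23)^{|\tau|}$.

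In particular, the path set meets $[0]$ and $[1]$ independently, each with probability $1/2$. Given that it is nonempty, the three possible first digits of its code are equally likely. The nonempty pieces in $[0]$ and $[1]$ are then independent with the same conditional law. Thus, given nonemptiness, the whole code is uniformly distributed.

**Lemma 7.** *Let $y_1,\dots,y_m$ be computable points, not necessarily distinct. As $(\ell_1,\dots,\ell_m)$ ranges over the mutually random tuples of labellings, $(F_1^{-1}(y_1),\dots,F_m^{-1}(y_m))$ ranges over exactly those tuples of closed sets whose nonempty entries are mutually random.*

*Proof.* Represent each of the $m$ path sets by the sequence of bits recording which cylinders it meets. These bits are indicators of uniformly $\Pi^0_1$ events, whose measures were computed above. So (R3) applies.

Under the image measure, each pattern of empty and nonempty entries is a clopen event of positive measure. Given the pattern, the codes of the nonempty entries are independent and uniform. Hence the random points of the image measure are the stated tuples. ∎

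Write $Q/\tau=\{x:\tau x\in Q\}$. Given the first $n$ levels of the trees of independent uniformly coded closed sets, their nonempty pieces at level $n$ are independent and uniformly coded. The correspondence between the sets and their pieces is computable in both directions. So for every $n$:

**(L)** Nonempty closed sets $Q_1,\dots,Q_k$ are mutually random if and only if the nonempty sets $Q_i/\tau$, for $i\le k$ and $|\tau|=n$, are mutually random.

### Part 1

*Necessity.* Suppose such an $F$ exists. Then $R$ is clopen by Theorem A and contains every $y_i$, and the $Q_i$ are disjoint.

Since $F$ is total, we can choose $n$ so that, for $|\tau|=n$, the word $f(\tau)$ is a prefix of at most one $y_i$. If $y_i=f(\tau)y'$, then $Q_i/\tau=F_\tau^{-1}(y')$. All other sets $Q_i/\tau$ are empty. By (R2), Lemma 7 and (L), the $Q_i$ are mutually random.

*Sufficiency.* Choose $j$ such that the cylinders $[y_i{\restriction}j]$ are disjoint and contained in $R$. Write $y_i=(y_i{\restriction}j)\,y_i'$. The $Q_i$ are disjoint, compact and null. So there is $n$ such that no cylinder of length $n$ meets two of them, and some cylinder of length $n$ meets none.

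Make the first $n$ levels blank. If $|\tau|=n$ and $[\tau]$ meets $Q_i$, label the next $j$ levels above $\tau$ so that every extension $\upsilon$ of $\tau$ of length $n+j$ has $f(\upsilon)=y_i{\restriction}j$. By (L) and Lemma 7, we can choose mutually random labellings $\ell_\upsilon$, for all these $\upsilon$, such that
$$F_\upsilon^{-1}(y_i')=Q_i/\upsilon.$$

Let $R_0$ be the union of the resulting sets $F[\upsilon]$. By Theorem A(1), $R_0$ is clopen. It lies in $R$ and contains every $y_i$. Choose a nonempty clopen set $R_1$ with
$$R\setminus R_0\subseteq R_1\subseteq R\setminus\{y_1,\dots,y_k\}.$$
For each remaining $\tau$ of length $n$ in turn, choose $\ell_\tau$ with $\operatorname{ran}F_\tau=R_1$, random relative to all the labellings already chosen. This is possible because the range $R_1$ has positive probability, by Theorem A(2).

By van Lambalgen's theorem and (R2), the assembled labelling is random. Its range is $R_0\cup R_1=R$. By construction, $F^{-1}(y_i)=Q_i$ for each $i$. ∎

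### Part 2

For $n\ge1$, a string $\sigma$ and a point $y$, put
$$\pi_n(\sigma)=\{\tau\in\{0,1\}^n:F[\tau]\cap[\sigma]\ne\varnothing\},\qquad \pi_n(y)=\{\tau\in\{0,1\}^n:y\in F[\tau]\}.$$
Thus $\pi_n(y)$ is level $n$ of the tree of $F^{-1}(y)$. For nonempty $T\subseteq\{0,1\}^n$, let $L(T)$ be the number of strings that are proper prefixes of members of $T$. For each fixed $y$, the percolation description gives
$$\mathbb P(\pi_n(y)=T)=\nu(T):=\tfrac34\,3^{-L(T)}.$$

*Step 1: comparing strings with points.* Fix $\sigma$ of length $j\ge2n$, put $y=\sigma0^\omega$, and condition on the first $n$ levels of labels. Events concerning different $\tau\in\{0,1\}^n$ are then independent.

If $f(\tau)\not\preceq\sigma$, then $\tau$ belongs to neither $\pi_n(\sigma)$ nor $\pi_n(y)$. Otherwise put $i=j-|f(\tau)|\ge j-n\ge n$. The probabilities of $\tau\notin\pi_n(\sigma)$ and of $\tau\notin\pi_n(y)$ are then $g_i(0)$ and $1/4$ respectively. By (2), $0\le\frac14-g_i(0)\le\frac142^{-i}$. Comparing the two products factor by factor, and then averaging over the conditioning, gives
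$$\mathbb P(\pi_n(\sigma)=T)\le(1+2^{-n})^{2^n}\nu(T)\le e\,\nu(T).$$

Suppose $j>2n$, and let $\sigma^-$ be the parent of $\sigma$. The conditional probability of $\tau\in\pi_n(\sigma^-)\setminus\pi_n(\sigma)$ is either $0$ or
$$g_i(0)-g_{i-1}(0)\le\tfrac14\,2^{n+1-j}.$$
Use this bound for one factor of the product, and sum over $\tau\notin T$. This gives
$$\mathbb P\bigl(\pi_n(\sigma)=T\ne\pi_n(\sigma^-)\bigr)\le2^{2n+1-j}e\,\nu(T).$$

Let $E_n(T)$ be the event that one of the following holds:

* $\pi_n(\sigma)=T$ for some $\sigma$ of length $2n$;
* $\pi_n(\sigma)=T\ne\pi_n(\sigma^-)$ for some $\sigma$ with $2n<|\sigma|\le n+4^n$.

These events are uniformly $\Sigma^0_1$, and
$$\mathbb P(E_n(T))\le e\,(4^n+4^n2^{2n+1})\,\nu(T)\le9\cdot16^n\nu(T).$$

*Step 2: two Solovay tests.* Let $U_n$ be the union of the $E_n(T)$ over all nonempty $T\subseteq\{0,1\}^n$ with $K(T)<L(T)\log3-5n$. The $U_n$ are uniformly $\Sigma^0_1$. Each such $T$ satisfies $\nu(T)\le2^{-K(T)-5n}$, so Kraft's inequality gives $\mathbb P(U_n)\le9\cdot2^{-n}$.

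Let $V_n$ be the $\Sigma^0_1$ event that some $\ell_\tau$ with $|\tau|=n$ has a hole of length greater than $4^n$. By Theorem D(1), $\mathbb P(V_n)\le C2^{-n}$.

A random $\ell$ avoids $U_n\cup V_n$ for all large $n$. Fix such an $n$, and let $y\in\operatorname{ran}F$ be arbitrary. Since $V_n$ fails, each $F[\tau]$ with $|\tau|=n$ is a union of cylinders of length $n+4^n$. So $\pi_n(y)=\pi_n(y{\restriction}(n+4^n))$. Taking the least $j\ge2n$ with $\pi_n(y{\restriction}j)=\pi_n(y)$ shows that $E_n(\pi_n(y))$ occurs. Since $U_n$ fails,
$$K(\pi_n(y))\ge L_n\log3-5n,\qquad\text{where }L_n=L(\pi_n(y)).\tag{8}$$

*Step 3: arbitrary initial segments.* The string $\chi_y{\restriction}L_n$ computes $\pi_n(y)$, and $L_n<2^n$. Apply (6) with $A=\{y\}$, $d=0$ and $\alpha'=1/3<\log(4/3)$. It gives
$$L_{n+1}\ge|\pi_n(y)|\ge c\,2^{n/3},$$
with $c$ independent of $y$ and $n$.

Given a large $m$, let $n$ be least with $L_n\ge m$. Then $\log m<n\le3\log m+C$, uniformly in $y$. Describing the number $L_n-m$ and then the remaining digits gives
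$$K(\pi_n(y))\le K(\chi_y{\restriction}m)+(L_n-m)\log3+2n+O(1).$$
Together with (8), this yields
$$K(\chi_y{\restriction}m)\ge m\log3-7n-O(1)\ge m\log3-21\log m-C_F.$$
The finitely many small values of $m$ are absorbed into $C_F$.

*Step 4: optimality.* Let $y=F(0^\omega)$. Since $0^\omega\in F^{-1}(y)$, the digit of $\chi_y$ at each node $0^i$ has only two possible values. Consider the computable measure on codes that chooses uniformly between these two values at the nodes $0^i$, and uniformly among all three values elsewhere. It gives $\chi_y{\restriction}L_n$ mass $3^{-L_n}(3/2)^n$.

For each $n$, the codes of trees of height $n$ form a prefix-free set. The coding theorem therefore gives
$$K(\chi_y{\restriction}L_n)\le L_n\log3-n\log(3/2)+2\log n+O(1).$$
Since $\log(3/2)>1/2$ and $n>\log L_n$, the claimed upper bound holds at $m=L_n$ for all large $n$. ∎

## 7. Proof of Theorem D(2)

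Let $1/3<p<1/2$, so that $\kappa>1$, and let $\ell$ be $p$-random. We must show that $\bigcup_\tau\partial(F[\tau])$ has dimension $\log\kappa$.

*Upper bound.* Let $z$ be the probability that $F$ is not surjective. Then $0<z<1$, by $g(0)>0$ and Lemma 6(b). Let $J_n$ be the number of cylinders of length $n$ that meet both $\operatorname{ran}F$ and its complement.

If $[\sigma]$ is such a cylinder, then $Z_\sigma>0$ and no $F_\tau$ with $\tau\in S_\sigma$ is surjective. By (2) and (3),
$$\mathbb EJ_n\le\sum_{|\sigma|=n}\mathbb E\bigl[z^{Z_\sigma};Z_\sigma>0\bigr]\le2^ng_n'(z)\le C\kappa^n.$$
The cylinders counted by $J_n$ are those given by the proper prefixes of holes, so $J_n$ is lower semicomputable. For rational $t>\log\kappa$, (R1) now gives $\sum_n2^{-tn}J_n<\infty$.

For each $n$ these $J_n$ cylinders cover $\partial\operatorname{ran}F$. Hence $\dim\partial\operatorname{ran}F\le\log\kappa$. Applying this to every $F_\tau$, and using (1), gives the upper bound.

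*Lower bound.* Fix a rational $t$ with $0<t<\log\kappa$. For $L\ge2$, call a string $\sigma$ of length $L$ *good* for a labelling $\ell$ if $\ell(0)=\ell(1)=0$ and $Z_\sigma=1$. The expected number of good strings is
$$m_L=p^2\,2^{L-1}\cdot2g_{L-1}(0)g_{L-1}'(0)\ge c\kappa^L,$$
by (2). Fix $L$ with $m_L>2^{tL}$.

If $\sigma$ is good and $S_\sigma=\{\tau\}$, declare the children of $\sigma$ to be the strings $\sigma\sigma'$ with $\sigma'$ good for $\ell_\tau$. Continuing in this way produces a Galton–Watson tree with bounded offspring and mean $m_L$. Let $\Gamma_j$ be the union of the cylinders of generation $j$, and put $\Gamma=\bigcap_j\Gamma_j$.

Every node $\sigma$ of this tree is thin, and if it has children then $\sigma1$ is a hole. Therefore $\Gamma\subseteq\partial\operatorname{ran}F$.

We use Hawkes's theorem [10] in the following form. Consider a Galton–Watson tree with bounded offspring and mean $m>1$, and give its generation-$j$ cylinders diameter $2^{-jL}$. Then its boundary has Hausdorff dimension $(\log m)/L$, almost surely on survival.

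It follows that $\dim\Gamma>t$ with positive probability. So for some rational $b>0$, we have $\mathcal H^t(\Gamma)\ge b$ with positive probability. By compactness, $\mathcal H^t(\Gamma)=\inf_j\mathcal H^t(\Gamma_j)$. Consequently
$$\mathcal P=\{\ell:\ \mathcal H^t(\Gamma_j)\ge b\text{ whenever }\ell\text{ is }jL\text{-finite}\}$$
has positive measure, and its total members satisfy $\dim\partial\operatorname{ran}F\ge t$. It is a $\Pi^0_1$ class, because $\mathcal H^t(\Gamma_j)<b$ is witnessed by a finite cover.

The events $\{\ell_{0^i1}\notin\mathcal P\text{ for all }i<n\}$ are uniformly $\Sigma^0_1$ and have measure $(1-\mathbb P(\mathcal P))^n$. By (R1), our $p$-random labelling has $\ell_\tau\in\mathcal P$ for some $\tau$. By (1), $\dim\partial(F[\tau])\ge t$. Letting $t$ increase to $\log\kappa$ proves the formula.

In particular, some compact set $F[\tau]$ has nonempty boundary, so $F$ is not open. ∎

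## References

1. G. Barmpalias, P. Brodhead, D. Cenzer, S. Dashti and R. Weber, *Algorithmic randomness of closed sets*, J. Logic Comput. 17 (2007).
2. G. Barmpalias, P. Brodhead, D. Cenzer, J. B. Remmel and R. Weber, *Algorithmic randomness of continuous functions*, Arch. Math. Logic 46 (2008).
3. V. Bansaye, *Proliferating parasites in dividing cells: Kimmel's branching model revisited*, Ann. Appl. Probab. 18 (2008); arXiv:math/0701917.
4. L. Bienvenu, M. Hoyrup and A. Shen, *Layerwise computability and image randomness*, Theory Comput. Syst. 61 (2017); arXiv:1607.04232.
5. D. Cenzer and C. P. Porter, *Algorithmically random functions and effective capacities*, arXiv:1503.06328.
6. Q. Culver and C. P. Porter, *The interplay of classes of algorithmically random objects*, arXiv:1503.06322. Theorem numbers refer to the arXiv version.
7. D. Diamondstone and B. Kjos-Hanssen, *Martin-Löf randomness and Galton–Watson processes*, Ann. Pure Appl. Logic 163 (2012).
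8. R. Downey and D. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
9. N. Gantert and S. Müller, *The critical branching Markov chain is transient*, arXiv:math/0510556.
10. J. Hawkes, *Trees generated by a simple branching process*, J. London Math. Soc. (2) 24 (1981).
11. R. Kaufman, *Temps locaux et dimensions*, C. R. Acad. Sci. Paris Sér. I Math. 300 (1985).
12. Y. Peres and M. Rams, *Projections of the natural measure for percolation fractals*, arXiv:1406.3736.
13. P. Shmerkin and V. Suomala, *Spatially independent martingales, intersections, and applications*, arXiv:1409.6707.
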